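\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic equations of partial Laplacians]
{A short proof of convergence for parabolic equations of partial Laplacians on Hermitian manifolds}
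\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of long time existence and convergence for the fully nonlinear flows of partial Laplacians studied by M.~George on compact Hermitian manifolds. The second order estimate uses a polynomial test function, the gradient and oscillation bounds come from a single two-point argument, and convergence needs no Harnack inequality. Examples show that the original statement is false without three further conditions. We prove it with these conditions made explicit, and with weaker growth hypotheses.

{\em Mathematical Subject Classification (MSC2020):} 35K55, 35B45, 58J35.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$, with $\int_M\omega^n=1$. Our subject is the initial value problem
\begin{equation}\label{flow}
\begin{aligned}
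&\phi_t=f(\Lambda(\fg[\phi]))-\psi[\phi],\qquad \fg[\phi]=\sqrt{-1}\partial\bpartial\phi+X[\phi],\\
&\phi(\cdot,0)=\phi_0\in C^\infty(M).
\end{aligned}
\end{equation}
Here $1\le K\le n$ is fixed and $N=\binom nK$. The vector $\Lambda(\fg)=\Lambda(\lambda)\in\R^N$ lists the sums $\lambda_{i_1}+\dots+\lambda_{i_K}$, $i_1<\dots<i_K$, of the eigenvalues of $\fg$ with respect to $\omega$. The real $(1,1)$-form $X(z,r,\zeta)$ and the function $\psi(z,r,\zeta)$ are smooth, and $[\phi]$ means evaluation at $r=\phi$, $\zeta=d\phi$.

The elliptic problem was introduced by George--Guan--Qiu \cite{GGQ}, motivated by the work of Sz\'ekelyhidi--Tosatti--Weinkove \cite{STW}. George \cite[Theorem 1.2]{Ge} states that \eqref{flow} has a solution for all time, that $\bar\phi=\phi-\int_M\phi\,\omega^n$ obeys uniform estimates, and that $\bar\phi$ converges if $X$ and $\psi$ are independent of $r$. George--Guan \cite{GG} use the same scheme for $(p,p)$-forms. Flows without gradient terms are treated under a subsolution condition by Phong--T\^o \cite{PT}.

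We give a much shorter proof. The theorem cannot be proved exactly as printed: Section~\ref{Ex} contains three examples that satisfy its hypotheses and violate its conclusion. The statement below adds one condition for each example.

\medskip
\noindent\textbf{Assumptions on $f$:} Let $\Gamma\ne\R^N$ be an open symmetric convex cone with vertex at the origin which contains the positive cone. Write $\sigma_-=\sup_{\partial\Gamma}f$ (defined by upper limits), $\sigma_+=\sup_\Gamma f$ and $\one=(1,\dots,1)$. As in \cite{Ge}, we assume that
\begin{gather}
f\in C^\infty(\Gamma)\text{ is symmetric and concave, and } f_i\ge0,\label{f1}\\
\lim_{t\to\infty}f(t\Lambda)=\sigma_+\quad\text{for all }\Lambda\in\Gamma,\label{f2}\\
\text{rank of }\cC^+_\sigma\ \ge\ \frac{N(n-K)}n+1\quad\text{for some }\sigma\in(\sigma_-,\sigma_+).\label{rank}
\end{gather}
The rank is defined in Section~\ref{P}. The range of $\sigma$ is misprinted in \cite{Ge}, and we follow \cite{GGQ}.

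A function is \emph{admissible} if $\Lambda(\fg[\phi])\in\Gamma$. We take $\phi_0$ admissible with $f(\Lambda(\fg[\phi_0]))<\sigma_+$, so that \eqref{flow} is strictly parabolic at $\phi_0$ (Lemma~\ref{ell}). There is then a unique smooth solution $\phi$ with the same two properties on a maximal interval $[0,T_*)$. The numbers
\[
a_-=\min\{0,\min_M\phi_t(\cdot,0)\},\qquad a_+=\max\{0,\max_M\phi_t(\cdot,0)\}
\]
are determined by $\phi_0$.

\medskip
\noindent\textbf{Assumptions on $\psi$ and $X$:} Let $G^{i\bar j}$ be the derivatives of $f\circ\Lambda$ at $\fg[\phi]$. As in \cite{Ge}, we assume
\begin{equation}\label{mono}
\chi_0:=G^{i\bar j}\partial_rX_{i\bar j}-\partial_r\psi\le0 .
\end{equation}
We also require, for some $c_0>0$,
\begin{equation}\label{range}
\sigma_-+c_0\le\psi[\phi]+\phi_t\le\sigma_+-c_0\quad\text{on }M\times[0,T_*).
\end{equation}
This is void when $\sigma_\pm=\pm\infty$, as for $f=\log\sigma_k$. By Proposition~\ref{time}, it follows from the condition $\sigma_-+c_0-a_-\le\psi\le\sigma_+-c_0-a_+$ on the data alone.

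Growth in $\zeta$ is measured by a continuous function $\beta(s)\ge1+s$ such that
\begin{equation}\label{growth}
|X|\le\beta(|\zeta|)\quad\text{and, if $\sigma_+=\infty$,}\quad\psi+a_+\le f(\beta(|\zeta|)\one).
\end{equation}
We call the data \emph{uniform} on an interval $I$ if \eqref{growth} holds for $r\in I$ with $\beta(s)=C(1+s^2)$, and if $X$, $\psi$ and each of their derivatives are bounded on every set $\{r\in I,\ |\zeta|\le R\}$.

\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{range}, and that the data are uniform on every bounded interval.

{\rm(a)} The admissible solution of \eqref{flow} exists for all time.

{\rm(b)} Suppose that the data are uniform on an interval containing all values of $\phi$, which is automatic if $X$ and $\psi$ are independent of $r$. Suppose also that
\begin{equation}\label{osc}
\sup_{t\ge0}\ \osc_M\phi(\cdot,t)<\infty .
\end{equation}
Then $\bar\phi$ and each of its derivatives in space and time are bounded on $M\times[0,\infty)$. If $X$ and $\psi$ are independent of $r$, then $\bar\phi$ converges exponentially fast in $C^\infty(M)$ to an admissible solution of
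\begin{equation}\label{elliptic}
f(\Lambda(\fg[u]))=\psi[u]+a,\qquad a\in\R .
\end{equation}

{\rm(c)} The bound \eqref{osc} holds in each of the following cases:
\begin{enumerate}
\item[(i)] \eqref{growth} holds, for all values $r$ taken by $\phi$, with a function $\beta$ such that $\int^\infty ds/\beta(s)=\infty$;
\item[(ii)] $X$ and $\psi$ are independent of $r$, and \eqref{elliptic} has an admissible solution for some $a$.
\end{enumerate}
\end{theorem}

Case (i) applies, for instance, when $X$ grows at most linearly in $\zeta$ and $\psi$ is bounded above, both uniformly in $r$.

\begin{remark}
The growth bounds in \cite{Ge} are
\[
|X|\le C\varrho_0|\zeta|^2+\varrho_1,\qquad\psi\le\varrho_0f(|\zeta|^2\one)+\varrho_1,
\]
where $\varrho_0\to0$ as $|\zeta|\to\infty$. They give uniformity on bounded intervals. We count both among the hypotheses of \cite{Ge}. They are presented there as consequences of conditions on derivatives, although the second is not one when $f$ grows logarithmically. The growth conditions \cite[(1.11), (1.13), (1.15), (1.16)]{Ge} on the derivatives of $X$ and $\psi$ are not needed here.
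\end{remark}

\begin{remark}
The three added conditions are as follows.
\begin{enumerate}
\item In \cite{Ge}, \eqref{range} is assumed for $\psi$ in place of $\psi+\phi_t$. But the level set of $f$ containing $\Lambda(\fg[\phi])$ is determined by the latter. See Example~\ref{ex1}.
\item In \cite{Ge}, \eqref{osc} is deduced from the gradient estimate. The good terms in that estimate carry the factor $(1+\sup\phi-\phi)^{-2}$, so absorbing the errors already requires such a bound. Example~\ref{ex2} shows that \eqref{osc} can fail, and that the integral condition in (i) is sharp.
\item Estimates independent of time need data that are uniform on the range of $\phi$. See Example~\ref{ex3}.
\end{enumerate}
Nothing is lost in the convergence statement if $\sigma_-<f<\sigma_+$ in $\Gamma$, as for the usual operators. Indeed, (3) is then automatic, and smooth convergence to an admissible limit implies both \eqref{range} and \eqref{osc}.
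\end{remark}

The paper is arranged as follows. Section~\ref{P} reduces the rank condition to the statement that one explicit vector lies in $\Gamma$. This gives the ellipticity inequality of \cite{GGQ}, by an argument close to Yuan's partial uniform ellipticity \cite{Yu}. After the bound for $\phi_t$ in Section~\ref{E}, we estimate the full real Hessian $H$ in Section~\ref{S}. The test function is $|H+mg|^2+\kappa m|d\phi|^2$, where $m=\max|H|$. It replaces the eigenvalue test function taken from \cite{TW} in \cite{GGQ,Ge,GG}. Shifting the Hessian before squaring it is a classical device for concave equations; see \cite[\S17.4]{GT}.

Section~\ref{G} bounds the gradient and the oscillation without differentiating the equation. We use the two-point method of Ishii--Lions \cite{IL}, in a form suited to manifolds as in Andrews--Clutterbuck \cite{AC}, with the Bismut connection supplying the parallel transport. The integral condition in (i) appears in the work of Barles--Souganidis \cite{BS} on periodic quasilinear equations. Long time existence is proved in Section~\ref{L}. In Section~\ref{C}, a standard argument by compactness and the strong maximum principle (compare \cite{BS}) replaces the Li--Yau type Harnack inequality of \cite{Ge}. Apart from linear parabolic theory and short time existence, the only PDE result we quote is the Evans--Krylov theorem, which \cite{Ge} also uses.

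\section{Preliminaries}\label{P}

For $\sigma_-<\sigma<\sigma_+$, the tangent cone at infinity $\cC_\sigma^+$ of \cite{Gu} consists of those $\mu\in\R^N$ for which
\[
S_\mu=\{\Lambda\in\Gamma: f(\Lambda)=\sigma,\ Df(\Lambda)\cdot(\mu-\Lambda)\le0\}
\]
is compact. It contains $\{f>\sigma\}$, since $S_\mu$ is empty there. Its rank \cite{GN} is the least number of nonzero components of a normal $\nu$ to a supporting plane. By such a normal we mean a vector $\nu\neq0$ with $\nu\cdot\mu$ bounded below on $\cC^+_\sigma$. For a cone this is the usual notion.

Put $\be=\Lambda(1,0,\dots,0)$. This vector has $KN/n$ entries equal to $1$, and its other $N(n-K)/n$ entries are $0$.

\begin{lemma}\label{ranklemma}
Condition \eqref{rank} holds if and only if $\be\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose $\be\notin\Gamma$. Then $\be\in\partial\Gamma$, so some $\nu$ is positive on $\Gamma$ and has $\nu\cdot\be=0$. Its components are nonnegative, hence at most $N(n-K)/n$ of them are nonzero. We claim that $\nu\cdot\mu\ge0$ on $\cC_\sigma^+$, so that \eqref{rank} fails.

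Let $\nu\cdot\mu<0$, and choose $R$ with $\mu+R\one\in\{f>\sigma\}$. For each $s>0$, the point $\mu+s\be$ lies outside $\overline\Gamma$, while $\mu+s\be+R\one\in\{f>\sigma\}$. So $f(\Lambda_s)=\sigma$ at some point $\Lambda_s=\mu+s\be+\tau\one$ with $0<\tau<R$. Since $f_i\ge0$, we have $\Lambda_s\in S_\mu$. Thus $S_\mu$ is unbounded and $\mu\notin\cC_\sigma^+$.

Conversely, let $\be\in\Gamma$. By \eqref{f2}, a supporting normal is nonnegative on $\Gamma$, and hence positive on this open set. It annihilates no permutation of $\be$, so it has fewer than $KN/n$ zero components.
\end{proof}

We work with real tensors. Let $g$ be the Riemannian metric and $J$ the complex structure. Identify a real $(1,1)$-form $\alpha$ with the symmetric form $\alpha(\cdot,J\cdot)$, so that $\omega$ becomes $g$. For any symmetric form $A$, put $\pi A=\frac12(A+A(J\cdot,J\cdot))$ and define
\[
G(A)=f(\Lambda(\pi A))\quad\text{on}\quad\cA=\{A:\Lambda(\pi A)\in\Gamma\}.
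\]
The function $f\circ\Lambda$ is symmetric and concave in $\lambda$. Hence $\cA$ is an open convex cone and $G$ is smooth and concave \cite{CNS}. Both are invariant under unitary maps of tangent spaces. From now on indices refer to real orthonormal frames, $G^{ij}=\partial G/\partial A_{ij}$ and $\cG=\sum G^{ii}$.

Let $H=\Hess\phi$ be the Riemannian Hessian. In holomorphic coordinates one sees that $\sqrt{-1}\partial\bpartial\phi=\pi H+E(d\phi)$, with $E$ a fixed tensor acting linearly. With $Y=X+E(\zeta)$, equation \eqref{flow} becomes
\begin{equation}\label{real}
\phi_t=G(U)-\psi[\phi],\qquad U=H+Y[\phi]\in\cA .
\end{equation}

\begin{lemma}\label{ell}
There is $\delta>0$ such that $B-\delta(\tr B)g\in\overline\cA$ for every $B\ge0$. Moreover, for $A\in\cA$:
\begin{enumerate}
\item[(i)] $\tr A>0$;
\item[(ii)] $G(A+B)\ge G(A)$ for all $B\in\overline\cA$;
\item[(iii)] $(G^{ij})\ge\delta\cG\,(\delta_{ij})$;
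\item[(iv)] if $G(A)\le\sigma<\sigma_+$, then $\cG\ge c(\sigma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a unit covector $\xi$ we have $\Lambda(\pi(\xi\otimes\xi))=\be/2\in\Gamma$. So $\xi\otimes\xi-\delta g\in\cA$ for a fixed $\delta>0$. The first assertion follows by diagonalizing $B$.

Averaging $\Lambda(\pi A)$ over permutations gives $s\one\in\Gamma$, where $s$ is a positive multiple of $\tr A$. As $0\notin\Gamma$, this proves (i).

For $B\in\cA$, the concave function $t\mapsto G(A+tB)\ge\frac12G(2A)+\frac12G(2tB)$ is bounded below as $t\to\infty$, by \eqref{f2}. It is therefore nondecreasing. This gives (ii), and also $G^{ij}B_{ij}\ge0$. Taking $B=g$ and $B=\xi\otimes\xi-\delta g$ gives (iii).

Finally, choose $R$ with $G(Rg)>\sigma$. Concavity and $G^{ij}A_{ij}\ge0$ give $G(Rg)-\sigma\le R\,\cG$, which is (iv).
\end{proof}

Throughout, $\nabla$ is the Bismut connection \cite{Bi}. It satisfies $\nabla g=\nabla J=0$ and differs from the Levi-Civita connection by a totally skew-symmetric tensor. Thus its parallel transport is unitary, its geodesics are those of $g$, and $H$ is the symmetric part of $\nabla d\phi$.

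\section{Estimate for $\phi_t$}\label{E}

\begin{proposition}\label{time}
Under \eqref{mono}, $a_-\le\phi_t\le a_+$ on $M\times[0,T_*)$.
\end{proposition}

\begin{proof}
Differentiating \eqref{real} in $t$ shows that $u=\phi_t$ solves
\begin{equation}\label{lin}
u_t=G^{ij}\nabla_i\nabla_ju+\chi^i\nabla_iu+\chi_0u,\qquad
\chi^k=G^{ij}\partial_{\zeta_k}Y_{ij}-\partial_{\zeta_k}\psi .
\end{equation}
Since $\chi_0\le0$, the maximum principle applies.
\end{proof}

\section{Second Order Estimates}\label{S}

\begin{theorem}\label{second}
Let $T<T_*$, and let the data be uniform on an interval containing the values of $\phi$ on $M\times[0,T]$. Then $|H|\le C$ on $M\times[0,T]$, where $C$ depends on $\sup|d\phi|$ and the data, but not on $T$.
\end{theorem}

\begin{proof}
The function $G(U)=\psi[\phi]+\phi_t$ is bounded, so by \eqref{range} it stays below a fixed $\sigma<\sigma_+$. Hence $\cG\ge c>0$. Let $L=G^{ij}\nabla_i\nabla_j-\partial_t$, acting on tensors.

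Interchanging two covariant derivatives of $\phi$ produces only terms linear in derivatives of lower order. Thus
\begin{align*}
\nabla_kH_{ij}&=\nabla_i\nabla_j\phi_k+O(1+|H|),\\
\nabla_k\nabla_lH_{ij}&=\nabla_i\nabla_jH_{kl}+O(1+|H|+|\nabla H|).
\end{align*}
By the chain rule, the first derivatives of $Y[\phi]$ and $\psi[\phi]$ are $O(1+|H|)$, and their second derivatives are $O(1+|H|^2+|\nabla H|)$.

Differentiate \eqref{real} along a geodesic with unit velocity $v$, using a parallel frame. Since $G$ is unitarily invariant and concave,
\begin{align*}
\partial_t\nabla_v\phi&=G^{ij}\nabla_vU_{ij}-\nabla_v\psi[\phi],\\
\partial_tH(v,v)&\le G^{ij}\nabla^2_{v,v}U_{ij}-\nabla^2_{v,v}\psi[\phi].
\end{align*}
Using $\cG\ge c$ to absorb the terms in $\psi$, we obtain
\begin{equation}\label{LH}
|L\,d\phi|\le C\cG(1+|H|),\qquad LH\ge-C\cG(1+|H|^2+|\nabla H|)\,g .
\end{equation}
By Lemma~\ref{ell}(iii), every tensor $W$ satisfies
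\begin{equation}\label{square}
L|W|^2\ge2\langle W,LW\rangle+2\delta\cG|\nabla W|^2 .
\end{equation}

Let $m=\max_{M\times[0,T]}|H|$; we may assume $m\ge1$. Apply \eqref{square} first to $d\phi$, and then to $W=H+mg$. Because $0\le W\le2mg$, the one-sided bound for $LH$ in \eqref{LH} suffices, and we find
\begin{align*}
L|d\phi|^2&\ge\cG(\delta|H|^2-C),\\
L|W|^2&\ge\cG\big(2\delta|\nabla H|^2-Cm(1+|H|^2+|\nabla H|)\big)\\
&\ge-C_1m\,\cG(|H|^2+m).
\end{align*}
Put $\kappa=(C_1+1)/\delta$ and
\[
Q=|W|^2-2nm^2+\kappa m|d\phi|^2=|H|^2+2m\tr H+\kappa m|d\phi|^2 .
\]
Then $LQ\ge m\,\cG(|H|^2-Cm)$. At a maximum point of $Q$ on $M\times[0,T]$, either $t=0$ or $LQ\le0$. In both cases $|H|^2\le Cm$ at that point. Therefore $Q\le Cm^{3/2}$ everywhere.

On the other hand, $\tr H\ge-C$ by Lemma~\ref{ell}(i). At a point where $|H|=m$ we get $m^2-Cm\le Q\le Cm^{3/2}$. Hence $m\le C$.
\end{proof}

\section{Gradient Estimates}\label{G}

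At each fixed time, the equation says that $H$ is not far from $\partial\cA$. Nothing more is needed.

\begin{lemma}\label{two}
Let $\beta(s)\ge1+s$ be continuous, and let $v\in C^2(M)$ satisfy
\begin{equation}\label{near}
\Hess v+\beta(|dv|)g\in\cA,\qquad \Hess v-\beta(|dv|)g\notin\cA
\end{equation}
at every point. There is $\kappa$, depending only on $(M,\omega)$ and $\delta$, such that $R=\max|dv|$ satisfies
\begin{equation}\label{ints}
\int_0^R\frac{ds}{\beta(s)}\le\kappa\diam M,\qquad\int_0^R\frac{s\,ds}{\beta(s)}\le\kappa\osc v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic of length at most $\diam M$, and $V$ a $\nabla$-parallel unit field along it. Denote by $\ell(\tau)$ the length of the curve $\exp_\gamma(\tau V)$. The product $g(V,\dot\gamma)$ is constant, and the Levi-Civita derivative of $V$ is bounded. So the first and second variation formulas give
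\begin{equation}\label{var}
\ell'(0)=0,\qquad\ell''(0)\le C_2,
\end{equation}
with $C_2=C_2(M,\omega)>0$. Set $\kappa=(C_2+2)/(4\delta)$.

It suffices to show that $|dv|\le R$ for every number $R>0$ that violates one of the inequalities \eqref{ints}. Indeed, if $\max|dv|$ violated one, so would a slightly smaller number. Given such an $R$, solve
\[
\Phi''=-\kappa\beta(\Phi'),\qquad\Phi(0)=0,\quad\Phi'(0)=R
\]
up to the first zero $\ell_0$ of $\Phi'$, and extend $\Phi$ by a constant. Then $\kappa\ell_0$ and $\kappa\Phi(\ell_0)$ are the two integrals in \eqref{ints}. So $\ell_0>\diam M$ or $\Phi(\ell_0)>\osc v$. Since $\Phi(\ell)\le R\ell$, it is enough to prove that
\[
v(x)-v(y)-\Phi(\dist(x,y))\le0\quad\text{on }M\times M.
\]

Suppose instead that there is a positive maximum at $(x,y)$. Then $\ell=\dist(x,y)$ lies in $(0,\ell_0)$. Put $p=\Phi'(\ell)>0$, and let $\gamma$ be a unit speed minimizing geodesic from $y$ to $x$. Consider any variation of $\gamma$, with endpoints $y_\tau$, $x_\tau$ and length $\ell(\tau)$. As $\Phi$ is nondecreasing, the function
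\[
\tau\mapsto v(x_\tau)-v(y_\tau)-\Phi(\ell(\tau))
\]
has a maximum at $\tau=0$. This holds whether or not $x$ is a cut point of $y$. By the first variation formula, the gradient of $v$ equals $p\dot\gamma$ at both ends. In particular $|dv|=p$ at $x$ and at $y$.

Let $P:T_yM\to T_xM$ be the $\nabla$-parallel transport along $\gamma$, and set
\[
B=P^*\Hess v(x)-\Hess v(y).
\]
The variations in \eqref{var} give $B\le C_2pg$. Prolonging $\gamma$ by $\tau$ at each end gives $B(\dot\gamma,\dot\gamma)\le4\Phi''(\ell)=-4\kappa\beta(p)$. Hence $S=C_2pg-B$ is nonnegative, and
\[
\delta\tr S\ge4\delta\kappa\beta(p)\ge C_2p+2\beta(p).
\]
Now write
\begin{align*}
\Hess v(y)-\beta(p)g={}&P^*\big(\Hess v(x)+\beta(p)g\big)+\big(S-\delta(\tr S)g\big)\\
&+\big(\delta\tr S-C_2p-2\beta(p)\big)g .
\end{align*}
The first term lies in $\cA$, because $P$ is unitary. The other two lie in $\overline\cA$, by Lemma~\ref{ell}. So the sum lies in $\cA$, contradicting \eqref{near} at $y$.
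\end{proof}

\begin{theorem}\label{grad}
Suppose that \eqref{growth} holds for all values $r$ taken by $\phi$. There is a constant $C$, independent of $t$, such that $R=\max_M|d\phi(\cdot,t)|$ satisfies
\[
\int_0^R\frac{ds}{\beta(s)}\le C,\qquad\int_0^R\frac{s\,ds}{\beta(s)}\le C\osc_M\phi(\cdot,t).
\]
\end{theorem}

\begin{proof}
Put $\rho=C_3\beta(|d\phi|)$. For a large constant $C_3$ we have
\[
-\rho g\le Y[\phi]\le\rho g,\qquad G(U)=\psi[\phi]+\phi_t<G(\rho g).
\]
If $\sigma_+<\infty$, the last inequality comes from \eqref{range}. If $\sigma_+=\infty$, it comes from \eqref{growth} and Proposition~\ref{time}, as $f(s\one)$ is then strictly increasing.

Now $H+2\rho g=U+(2\rho g-Y)\in\cA$. If $H-2\rho g$ were in $\cA$, then Lemma~\ref{ell}(ii), applied to $U=\rho g+(H-2\rho g)+(\rho g+Y)$, would give $G(U)\ge G(\rho g)$. So Lemma~\ref{two} applies with $2C_3\beta$ in place of $\beta$.
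\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
In case (i), the first inequality of Theorem~\ref{grad} bounds $|d\phi|$, and hence $\osc\phi$, independently of $t$.

In case (ii), let $u$ solve \eqref{elliptic}. At a spatial maximum of $\phi-u$ we have $d\phi=du$ and $\fg[\phi]\le\fg[u]$, so $\phi_t\le a$. Likewise $\phi_t\ge a$ at a spatial minimum. Therefore $|\phi-u-at|\le\max|\phi_0-u|$.
\end{proof}

\section{Long-time existence of solutions}\label{L}

We use the Evans--Krylov theorem in its usual form (\cite{Ev,Kr}; see \cite[Ch.~XIV]{Li}). Let $v$ be a smooth solution of $v_t=F(x,v,Dv,D^2v)$ in a parabolic cylinder, with $F$ concave in $D^2v$. Assume that $(x,v,Dv,D^2v)$ stays in a compact set, near which $F$ is smooth and uniformly elliptic. Then $v$ is bounded in $C^{2+\alpha,1+\alpha/2}$ on smaller cylinders, for some $\alpha>0$. The bound depends only on the cylinders, the compact set, the ellipticity constants and the derivatives of $F$. The Schauder estimates then bound all higher derivatives.

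\begin{proof}[Proof of Theorem~\ref{main}(a) and of the estimates in (b)]
Suppose that $\osc\phi$ is bounded on $[0,T_*)$, and that the data are uniform on an interval containing the values of $\phi$. The second inequality of Theorem~\ref{grad}, with $\beta=C(1+s^2)$, bounds $|d\phi|$. Theorem~\ref{second} then bounds $|H|$.

Thus $U$ is bounded, and by \eqref{range} the values of $G(U)$ lie in a compact subinterval of $(\sigma_-,\sigma_+)$. It follows that $U$ stays in a compact subset of $\cA$, on which \eqref{real} is uniformly parabolic by Lemma~\ref{ell}. Apply the Evans--Krylov and Schauder estimates to $\phi-\int_M\phi(\cdot,t_0)\,\omega^n$, on time intervals of fixed length starting at $t_0$. The constants do not depend on $t_0$, and $\phi$ is smooth near $t=0$. Hence $\bar\phi$, $\phi_t$ and each of their derivatives are bounded on $M\times[0,T_*)$.

If $T_*<\infty$, then $\phi$ is bounded by Proposition~\ref{time}, so the preceding argument applies. The solution extends smoothly to $t=T_*$, where it is admissible and $G(U)<\sigma_+$. Short time existence continues it further, a contradiction. This proves (a). With $T_*=\infty$, the same argument gives the estimates in (b).
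\end{proof}

\section{Convergence of the solution}\label{C}

Assume the hypotheses of (b), with $X$ and $\psi$ independent of $r$. Then $u=\phi_t$ solves \eqref{lin} with $\chi_0=0$. By Section~\ref{L}, this equation is uniformly parabolic, and its coefficients are bounded with all their derivatives. By the maximum principle, $\max_Mu$ is nonincreasing and $\min_Mu$ is nondecreasing. Write $\Omega(t)=\osc_Mu(\cdot,t)$.

\begin{lemma}
There is $\theta<1$ such that $\Omega(t+1)\le\theta\,\Omega(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are times $t_j$ with $\Omega(t_j)>0$ and $\Omega(t_j+1)/\Omega(t_j)\to1$. The functions
\[
u_j(x,t)=\frac{u(x,t_j+t)-\min_Mu(\cdot,t_j)}{\Omega(t_j)},\qquad0\le t\le1,
\]
take values in $[0,1]$ and solve time translates of \eqref{lin}. By the interior Schauder estimates, a subsequence converges smoothly on $M\times[\frac12,1]$, together with the coefficients. The limit $w$ solves a uniformly parabolic equation with no zeroth order term. It satisfies $0\le w\le1$ and $\osc w(\cdot,1)=1$. So $w$ attains its maximum at $t=1$, and the strong maximum principle makes it constant. This is a contradiction.
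\end{proof}

Consequently $\Omega(t)\le Ce^{-ct}$, and $u$ tends uniformly to a constant $a$. Since
\[
|\bar\phi_t|=\Big|u-\int_Mu\,\omega^n\Big|\le\Omega(t),
\]
$\bar\phi$ converges uniformly, at an exponential rate, to a function $\bar\phi_\infty$. Interpolation with the bounds of Section~\ref{L} gives exponential convergence in every $C^k(M)$. As $U$ stays in a compact subset of $\cA$, the limit is admissible. Letting $t\to\infty$ in \eqref{flow} shows that it solves \eqref{elliptic}. This completes the proof of Theorem~\ref{main}.\qed

\section{Examples}\label{Ex}

In each example $M$ is a flat torus of unit volume with $n\ge2$, and $x$ is a periodic arclength coordinate on a circle factor. Note that $\tr_\omega\sqrt{-1}\partial\bpartial\phi=\frac12\Delta_g\phi$. The growth conditions of \cite{Ge} are read, as they are used there, for $|\zeta|\ge1$.

\begin{example}[Finite time breakdown without \eqref{range}]\label{ex1}
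Take $f=\sigma_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k$, with $k\le KN/n$. Then $\be\in\Gamma_k$, so \eqref{rank} holds. Let $X=\omega$, $\phi_0=0$ and $\psi=\psi(z)>0$. All hypotheses of \cite[Theorem 1.2]{Ge} are satisfied.

For an admissible solution, Maclaurin's inequality gives $0<f\le c\,(n+\frac12\Delta_g\phi)$ with $c=c(n,K,k)$. Choose $\psi$ with $\int_M\psi\,\omega^n\ge\min\psi+cn+1$, and let $z_0$ be a minimum point of $\psi$. Then
\[
\bar\phi_t(z_0,t)\ge-\min\psi-cn+\int_M\psi\,\omega^n\ge1 .
\]
But $\Delta_g\phi>-2n$, so Green's formula gives $\bar\phi\le C$. Hence no admissible solution exists for all time.
\end{example}

In the next two examples $K=1$, $\Gamma=\{\sum\Lambda_i>0\}$ and $f=h(\sum\Lambda_i)$, where $h(s)=s+\log s$. Conditions \eqref{f1}--\eqref{rank} hold. Condition \eqref{range} is void, since $\sigma_\pm=\pm\infty$.

\begin{example}[Unbounded oscillation]\label{ex2}
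Let $q$ be a smooth, even, positive function with $q(s)=O(s^2)$ and $\ell:=\int_0^\infty ds/(2q(s))<\infty$. The solution of
\[
w''=2q(w'),\qquad w(0)=w'(0)=0
\]
is defined on $(-\ell,\ell)$. It tends to $+\infty$ at both ends, because $\int_0^\infty s\,ds/q(s)=\infty$. Barriers of this kind go back to Lasry--Lions \cite{LL}.

Let $x$ have period $6\ell$. Choose a smooth $\eta(x)\in[-1,1]$ equal to $-1$ for $|x|\le\ell$ and to $1$ for $|x-3\ell|\le\ell$. With $b=1+q(0)$, set
\[
X=\frac{b+\eta(x)q(|\zeta|)}n\,\omega,\qquad\psi=h(b)-\eta(x),\qquad\phi_0=0 .
\]
For $q(s)=(1+s^2)^{3/4}$, both $D_\zeta X=O(|\zeta|^{1/2})$ and $\nabla_zX=O(|\zeta|^{3/2})$, so all hypotheses of \cite[Theorem 1.2]{Ge} hold.

The flow exists for all time, by Theorem~\ref{main}(a). At a spatial maximum of $\phi-w(x)$ in the strip $|x|<\ell$, we have $\tr_\omega\fg\le\frac12w''+b-q(w')=b$, and so $\phi_t\le-1$. At a spatial minimum of $\phi+w(x-3\ell)$ in the strip $|x-3\ell|<\ell$, we have $\tr_\omega\fg\ge b$, and so $\phi_t\ge1$. Hence $\phi\le-t$ on $\{x=0\}$ and $\phi\ge t$ on $\{x=3\ell\}$. Thus $\osc\phi\ge2t$, and $\bar\phi$ is neither bounded nor convergent.
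\end{example}

\begin{example}[Data that are not uniform in $r$]\label{ex3}
Let $X=\omega$, let $x$ have period $2\pi$, and put
\[
\phi=-t+e^{-t}+\varepsilon e^{-5t}\sin(e^t\sin x),\qquad t\ge-1 .
\]
For small $\varepsilon>0$ this function is admissible and $\phi_t<-\frac12$. The bounded function $\Psi=h(n+\frac12\phi_{xx})-\phi_t$ satisfies $\Psi_t=-e^{-t}+O(\varepsilon e^{-2t})<0$. So the relation $\psi(x,\phi(x,t))=\Psi(x,t)$ defines a smooth function $\psi(x,r)$ with $\partial_r\psi>0$. Keep its values for $t\ge0$, and extend it smoothly to all $r$ with $\partial_r\psi\ge0$.

Then $\phi$ solves \eqref{flow} for $t\ge0$. All hypotheses of \cite[Theorem 1.2]{Ge} hold, and so does \eqref{osc}. Nevertheless $|\partial_x^7\bar\phi(0,t)|$ grows like $\varepsilon e^{2t}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, {\em Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE {\bf 6} (2013), 1013--1024.

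\bibitem{BS} G. Barles and P. E. Souganidis, {\em Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations}, SIAM J. Math. Anal. {\bf 32} (2001), 1311--1323.

\bibitem{Bi} J.-M. Bismut, {\em A local index theorem for non-K\"ahler manifolds}, Math. Ann. {\bf 284} (1989), 681--699.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. {\bf 155} (1985), 261--301.

\bibitem{Ev} L. C. Evans, {\em Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. {\bf 35} (1982), 333--363.

\bibitem{Ge} M. George, {\em Convergence of a class of fully non-linear parabolic equations on Hermitian manifolds}, arXiv:2112.02432.

\bibitem{GG} M. George and B. Guan, {\em Fully nonlinear parabolic equations of real forms on Hermitian manifolds}, arXiv:2411.10946.

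\bibitem{GGQ} M. George, B. Guan and C. Qiu, {\em Fully nonlinear elliptic equations on Hermitian manifolds for symmetric functions of partial Laplacians}, arXiv:2110.00490.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer (1983).

\bibitem{Gu} B. Guan, {\em Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. {\bf 163} (2014), 1491--1524.

\bibitem{GN} B. Guan and X. Nie, {\em Second order estimates for fully nonlinear elliptic equations with gradient terms on Hermitian manifolds}, arXiv:2108.03308.

\bibitem{IL} H. Ishii and P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations {\bf 83} (1990), 26--78.

\bibitem{Kr} N. V. Krylov, {\em Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 46} (1982), 487--523.

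\bibitem{LL} J.-M. Lasry and P.-L. Lions, {\em Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints}, Math. Ann. {\bf 283} (1989), 583--630.

\bibitem{Li} G. M. Lieberman, {\em Second Order Parabolic Differential Equations}, World Scientific (1996).

\bibitem{PT} D. H. Phong and D. T. T\^o, {\em Fully non-linear parabolic equations on compact Hermitian manifolds}, arXiv:1711.10697.

\bibitem{STW} G. Sz\'ekelyhidi, V. Tosatti and B. Weinkove, {\em Gauduchon metrics with prescribed volume form}, Acta Math. {\bf 219} (2017), 181--211.

\bibitem{TW} V. Tosatti and B. Weinkove, {\em The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. {\bf 30} (2017), 311--346.

\bibitem{Yu} R. Yuan, {\em On the level set version of partial uniform ellipticity and applications}, arXiv:2203.15769.

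\end{thebibliography}

\end{document}
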